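\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cob}{\mathsf{Cob}^1_{>0}}
\newcommand{\Aut}{\mathsf{Aut}_{\mathsf{IET}}}
\newcommand{\SAF}{\mathsf{SAF}}
\newcommand{\rmH}{\mathrm H}
\newcommand{\Lam}{\R\wedge_{\Q}\R}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcG}{\mathcal G}
\newcommand{\lra}{\longrightarrow}
\newcommand{\brak}[1]{\langle #1\rangle}

\title[Counting foam vertices]{Counting foam vertices and the Sah--Arnoux--Fathi invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

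\begin{document}

\begin{abstract}
Im and Khovanov identified the cobordism group of weighted oriented one-foams
with $\Lam$, with the abelianization of the group of interval exchange
transformations, and with $K_1$ of an assembler. We give a short proof of their
theorem. A signed count of vertices determines the cobordism class of a one-foam,
and this count is evaluated by listing the edges of the foam in two orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec_intro}

A \emph{two-foam} is a polyhedron with the singularities of a soap film: three
facets meet along a seam, and four seams meet at a vertex. Its boundary is a
trivalent graph, or \emph{one-foam}. Such cobordisms between graphs are a basic
tool in link homology~\cite{Kh,RW}. M.~S.~Im and M.~Khovanov considered oriented
foams that carry positive real weights and have no ambient space. For the cobordism
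group $\Cob$ of these one-foams they proved~\cite[Theorem 2.6]{IK} that
\[
\Cob\ \cong\ \Lam\ \cong\ \rmH_1(\Aut,\Z)\ \cong\ K_1(\mcC_Z),
\]
and that closing up an interval exchange into a one-foam induces an isomorphism
$\rmH_1(\Aut,\Z)\to\Cob$. Here $\Aut$ is the group of interval exchange
transformations of $[0,1)$ and $\mcC_Z$ is the assembler of half-open intervals.
The second isomorphism is the Sah--Arnoux--Fathi invariant~\cite{Ar,Ve,Vo}, and the
third is due to I.~Zakharevich~\cite{Za2}. Both are quoted in~\cite{IK}.

The proof in~\cite{IK} builds an invariant from a plane diagram of a one-foam. It
checks this invariant against a list of moves between diagrams and a list of
elementary cobordisms. To construct the inverse, it presents a one-foam as a braid
closure and splits off the crossings. Further cobordisms give the bilinearity of
the inverse and the compatibility with composition of interval exchanges.

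The present paper replaces all of these steps by two observations. Each vertex of
a one-foam $U$ is a split or a merge and has a type $(a,b)$. Let $\kappa(U)$ be the
formal sum of the types of the splits minus those of the merges.
\begin{itemize}
\item $U$ bounds exactly when $\kappa(U)$ vanishes modulo the 2-cocycle relation.
The bounding foam is assembled directly, by pairing off vertices.
\item Listing the edges of $U$ by their initial vertices and by their terminal
vertices gives two orderings of the same set. Sorting one into the other expresses
$\kappa(U)$ through an element of $\Lam$.
\end{itemize}
The isomorphism $\Cob\cong\Lam$ is then given by the formula \eqref{eq_psi}, which
involves no choices.

Several ingredients have appeared before. Vertex symbols subject to the 2-cocycle
relation are used in~\cite[Section 3]{IK} for a different cobordism group, that of
planar unoriented foams. Planar networks are evaluated by 2-cocycles in~\cite{IK2},
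and the duality between foams and simplices underlies the work of Gepner, Im,
Khovanov and Kitchloo~\cite{GIKK}. The algebra in our second observation is modelled
on the classical isomorphism $\rmH_2(G,\Z)\cong\Lambda^2G$ for an abelian group
$G$~\cite[Section V.6]{Br}. We use none of these results. Our contribution is the
resulting direct proof.

Section~\ref{sec_foams} proves the theorem from the same two quoted isomorphisms
as~\cite{IK}. It needs them only for the assertions about $\Aut$ and $\mcC_Z$.
Section~\ref{sec_iet} supplies short proofs of these two isomorphisms as well, so
that in the end only general facts about classifying spaces and K-theory are
assumed. Numbered references to~\cite{IK} follow its arXiv version of March 2024.

\section{Weighted foams and their vertices}\label{sec_foams}

\subsection{Weighted 1-foams and 2-foams}\label{subsec_def}

We recall the definitions of~\cite[Sections 2.1, 2.2]{IK}. All foams are oriented
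and weighted, and all weights are positive real numbers.

A \emph{1-foam} is a finite oriented trivalent graph with weighted edges, where
circles without vertices are also allowed. At each vertex $v$ there is an ordered
pair of \emph{thin} edges, of weights $a_v$ and $b_v$, and a \emph{thick} edge of
weight $a_v+b_v$. The pair $(a_v,b_v)$ is the \emph{type} of $v$. Either the thick
edge enters $v$ and the thin edges leave it, or the other way around. Accordingly,
$v$ is a \emph{split} or a \emph{merge}. Reversing all edges of $U$ gives a 1-foam
$-U$. This operation exchanges splits with merges and preserves types.

Write $Y(a,b)$ for a tripod neighbourhood of a split of type $(a,b)$. Write
$L(a,b,c)$ for the 1-foam in Figure~\ref{fig_L}. It has splits of types $(a+b,c)$
and $(a,b)$, and merges of types $(b,c)$ and $(a,b+c)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95, every node/.style={font=\small},
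 ed/.style={thick,postaction={decorate},
 decoration={markings,mark=at position 0.58 with {\arrow{>}}}}]
\draw[ed] (0,0) -- node[right]{$a+b$} (0,1.2);
\draw[ed] (0,1.2) -- node[left]{$a$} (-0.7,2.4);
\draw[ed] (0,1.2) -- node[right]{$b$} (0.7,2.4);
\begin{scope}[xshift=3.2cm]
\draw[ed] (-0.7,0) -- node[left]{$a$} (0,1.2);
\draw[ed] (0.7,0) -- node[right]{$b$} (0,1.2);
\draw[ed] (0,1.2) -- node[right]{$a+b$} (0,2.4);
\end{scope}
\begin{scope}[xshift=7.6cm]
\draw[ed] (0,0) -- node[below left]{$a+b$} (-1,0.8);
\draw[ed] (0,0) to[bend right=20] node[right]{$c$} (1,1.6);
\draw[ed] (-1,0.8) -- node[below]{$b$} (1,1.6);
\draw[ed] (-1,0.8) to[bend left=20] node[left]{$a$} (0,2.4);
\draw[ed] (1,1.6) -- node[above right]{$b+c$} (0,2.4);
\draw[ed] (0,2.4) to[out=90,in=90] (2.3,2.4) -- node[right]{$a+b+c$} (2.3,0)
  to[out=-90,in=-90] (0,0);
\end{scope}
\end{tikzpicture}
\caption{A split of type $(a,b)$, a merge of type $(a,b)$, and the 1-foam
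$L(a,b,c)$. Thin edges are ordered from left to right.}
\label{fig_L}
\end{figure}

A \emph{2-foam} is a compact polyhedron with oriented weighted facets and with an
order of the two thin facets along each seam. Its boundary is a 1-foam and has a
collar. Each interior point has one of the following neighbourhoods, with the
induced decorations:
\begin{itemize}
\item a disk;
\item the product of $Y(a,b)$ and an interval, whose central line lies on a
\emph{seam};
\item the cone on $L(a,b,c)$ or on $-L(a,b,c)$, whose apex is a \emph{vertex}.
\end{itemize}
(The two orders of facets allowed at a vertex in~\cite{IK} correspond to $L(a,b,c)$
and $L(c,b,a)$.) Boundaries are oriented as usual, so that
$\partial(U\times[0,1])=U\sqcup(-U)$. The group $\Cob$ consists of the classes $[U]$
of 1-foams under disjoint union, where $[U_0]=[U_1]$ if $U_1\sqcup(-U_0)$ bounds a
2-foam.

\subsection{Vertex count and cobordisms}\label{subsec_count}

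Let $C$ be the free abelian group on symbols $[a,b]$, $a,b>0$. Define the
\emph{vertex count} of a 1-foam $U$ by
\[
\kappa(U)\ :=\ \sum_{v\ \mathrm{split}}[a_v,b_v]\ -\sum_{v\ \mathrm{merge}}[a_v,b_v].
\]
It is additive under disjoint union, and $\kappa(-U)=-\kappa(U)$. Let $A$ be the
quotient of $C$ by the elements $\kappa(L(a,b,c))$, that is, by the 2-cocycle
relations
\begin{equation}\label{eq_cocycle}
[a,b]+[a+b,c]\ =\ [b,c]+[a,b+c].
\end{equation}

\begin{prop}\label{prop_count}
A 1-foam $U$ bounds if and only if $\kappa(U)=0$ in $A$. Thus $\kappa$ induces an
injective homomorphism $\Cob\lra A$.
\end{prop}

\begin{proof}
We first show that a 1-foam $V$ bounds a 2-foam \emph{without vertices} if and only
if $\kappa(V)=0$ in $C$.

In such a 2-foam every vertex of $V$ is an end of exactly one seam, which is an arc.
This arc has a neighbourhood $Y(a,b)\times[0,1]$, so its ends are a split and a merge
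of the same type. Hence $\kappa(V)=0$ in $C$.

Conversely, if $\kappa(V)=0$ in $C$, the vertices of $V$ can be divided into pairs,
each consisting of a split and a merge of the same type. Take $V\times[0,1]$. For
each pair, of type $(a,b)$, glue the two ends of a copy of $Y(a,b)\times[0,1]$ to
small neighbourhoods of the two vertices in $V\times\{1\}$, matching the thick edges
and the ordered thin edges. Orientations of facets extend, because one vertex is a
split and the other a merge. The new boundary at the top has no vertices, so it is a
union of weighted circles. Filling them with disks gives the required 2-foam.

Now delete cone neighbourhoods of the vertices of a 2-foam or, in the other
direction, glue such cones in. This shows that $U$ bounds if and only if some union
$U\sqcup L_1\sqcup\dots\sqcup L_k$, with each $L_i$ of the form $\pm L(a,b,c)$,
bounds a 2-foam without vertices. By the above, the latter means that
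$\kappa(U)+\sum_i\kappa(L_i)=0$ in $C$. Such $L_i$ exist exactly when $\kappa(U)=0$
in $A$.
\end{proof}

\subsection{Listing the edges in two orders}\label{subsec_lists}

From now on $\kappa(U)$ is viewed in $A$. Recall that $\Lam$ is the quotient of
$\R\otimes_\Q\R$ by the span of the elements $x\otimes x$. It has the following
universal property.
\begin{itemize}
\item[$(*)$] A biadditive antisymmetric function $\beta$ from
$\R_{>0}\times\R_{>0}$ to an abelian group $M$ induces a homomorphism
$\Lam\lra M$ with $a\wedge b\mapsto\beta(a,b)$.
\end{itemize}
Indeed, $\beta$ extends to $\R\times\R$ by writing real numbers as differences of
positive ones. The extension satisfies $\beta(x,x)=4\beta(x/2,x/2)=0$ by
antisymmetry, and $\R\otimes_\Z\R=\R\otimes_\Q\R$.

\begin{prop}\label{prop_lists}
There is a homomorphism $j:\Lam\lra A$ with $j(a\wedge b)=[a,b]-[b,a]$ for
$a,b>0$. Its image contains $\kappa(U)$ for every 1-foam $U$.
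\end{prop}

\begin{proof}
Put $\{a,b\}:=[a,b]-[b,a]$. To a list of positive numbers assign the element
\[
\brak{a_1,\dots,a_n}\ :=\ \sum_{i=1}^{n-1}\,[a_1+\dots+a_i,\ a_{i+1}]\ \in A.
\]
Adding two neighbouring entries, or interchanging them, has the following effect:
\begin{align}
\brak{\dots,a,b,\dots}\ &=\ [a,b]+\brak{\dots,a+b,\dots},\label{eq_add}\\
\brak{\dots,a,b,\dots}\ &=\ \{a,b\}+\brak{\dots,b,a,\dots}.\label{eq_swap}
\end{align}
If $a$ is the first entry, \eqref{eq_add} holds by definition. Otherwise let $s$ be
the sum of the entries before $a$. After equal terms are cancelled, \eqref{eq_add}
reads $[s,a]+[s+a,b]=[a,b]+[s,a+b]$, which is \eqref{eq_cocycle}. Applying
\eqref{eq_add} to both lists gives \eqref{eq_swap}.

The difference $\brak{a,b,c}-\brak{c,a,b}$ equals $\{a+b,c\}$ by \eqref{eq_add}, and
it equals $\{b,c\}+\{a,c\}$ by \eqref{eq_swap}. The antisymmetric function $\{a,b\}$
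is therefore biadditive, and $(*)$ gives $j$.

Let $v_1,\dots,v_n$ be the vertices of $U$, and let $w_i$ be the weight of the thick
edge at $v_i$. We may assume $n>0$. List the weights of the edges leaving $v_1$, then
of those leaving $v_2$, and so on, writing the thin edges at a vertex in their given
order. Call this list $\mathbf{x}$. Form a list $\mathbf{y}$ in the same way from the
edges entering $v_1,\dots,v_n$. A split $v_i$ puts $a_{v_i},b_{v_i}$ into
$\mathbf{x}$ and $w_i$ into $\mathbf{y}$, and a merge does the opposite. So
\eqref{eq_add} gives
\[
\brak{\mathbf{x}}=\brak{w_1,\dots,w_n}+\sum_{v\ \mathrm{split}}[a_v,b_v],
\qquad
\brak{\mathbf{y}}=\brak{w_1,\dots,w_n}+\sum_{v\ \mathrm{merge}}[a_v,b_v],
\]
and $\kappa(U)=\brak{\mathbf{x}}-\brak{\mathbf{y}}$. Every edge other than a circle
leaves one vertex and enters one vertex, so $\mathbf{y}$ is a rearrangement of
$\mathbf{x}$. By \eqref{eq_swap}, $\kappa(U)$ is a sum of elements $\{a,b\}$.
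\end{proof}

\subsection{The cobordism group and interval exchanges}\label{subsec_main}

Let $\lambda_1,\dots,\lambda_r>0$ have sum $1$, and let $\sigma\in S_r$. The interval
exchange $T_{\lambda,\sigma}\in\Aut$ cuts $[0,1)$ into consecutive half-open intervals
of lengths $\lambda_i$ and translates the $i$-th one, by some number $t_i$, into
position $\sigma(i)$. Its Sah--Arnoux--Fathi invariant is
\begin{equation}\label{eq_saf}
\SAF(T_{\lambda,\sigma})\ :=\ \sum_i\lambda_i\wedge t_i\ =\
2\sum_{i<k,\ \sigma(i)>\sigma(k)}\lambda_i\wedge\lambda_k .
\end{equation}
The equality holds because each inverted pair $i<k$ contributes $\lambda_k$ to $t_i$
and $-\lambda_i$ to $t_k$. The two known isomorphisms mentioned in the introduction
are
\begin{equation}\label{eq_known}
\SAF:\ \rmH_1(\Aut,\Z)\stackrel{\cong}{\lra}\Lam,
\qquad
\rmH_1(\Aut,\Z)\ \cong\ K_1(\mcC_Z).
\end{equation}
They are proved, without the use of foams, in Propositions~\ref{prop_saf}
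and~\ref{prop_K}.

The closure $\widehat F_{\lambda,\sigma}$ of $T_{\lambda,\sigma}$ is the following
1-foam. A tree of splits divides an edge of weight $1$ into strands of weights
$\lambda_1,\dots,\lambda_r$, in this order. A tree of merges collects the same strands
in the order $\sigma^{-1}(1),\dots,\sigma^{-1}(r)$. The roots of the two trees are
then joined.

\begin{theorem}[Im--Khovanov]\label{thm_main}
The formula
\begin{equation}\label{eq_psi}
\psi([U])\ :=\ \frac12\Bigl(\,\sum_{v\ \mathrm{split}}a_v\wedge b_v
\ -\sum_{v\ \mathrm{merge}}a_v\wedge b_v\Bigr)
\end{equation}
defines an isomorphism $\psi:\Cob\lra\Lam$. The assignment
$T_{\lambda,\sigma}\mapsto[\widehat F_{\lambda,\sigma}]$ is well defined and induces an
isomorphism $\phi:\rmH_1(\Aut,\Z)\lra\Cob$, with $\psi\phi=\frac12\SAF$. In
particular,
\[
\Cob\ \cong\ \Lam\ \cong\ \rmH_1(\Aut,\Z)\ \cong\ K_1(\mcC_Z).
\]
\end{theorem}

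\begin{proof}
Any biadditive function satisfies \eqref{eq_cocycle}, so there is a homomorphism
$p:A\lra\Lam$ with $p([a,b])=\frac12\,a\wedge b$. Then $\psi=p\kappa$ is well defined
by Proposition~\ref{prop_count}. Since $pj$ is the identity, $p$ is injective on the
image of $j$. This image contains that of $\kappa$ by Proposition~\ref{prop_lists},
and $\kappa$ is injective by Proposition~\ref{prop_count}. Hence $\psi$ is injective.

Let $U_{a,b}$ be a 1-foam with one split, of type $(a,b)$, and one merge, of type
$(b,a)$, obtained by joining their legs of equal weights. Then
$\psi([U_{a,b}])=a\wedge b$. These elements generate $\Lam$, so $\psi$ is surjective.

In each of the two trees of $\widehat F_{\lambda,\sigma}$, any two strands lie beyond
different thin edges of exactly one vertex. Expanding \eqref{eq_psi} by
biadditivity, we get
\[
\psi([\widehat F_{\lambda,\sigma}])
=\frac12\Bigl(\,\sum_{i<k}\lambda_i\wedge\lambda_k
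-\sum_{\sigma(i)<\sigma(k)}\lambda_i\wedge\lambda_k\Bigr)
=\sum_{i<k,\ \sigma(i)>\sigma(k)}\lambda_i\wedge\lambda_k
=\frac12\,\SAF(T_{\lambda,\sigma}).
\]
Thus $[\widehat F_{\lambda,\sigma}]=\psi^{-1}\bigl(\frac12\SAF(T_{\lambda,\sigma})\bigr)$
for every choice of the trees. The remaining assertions follow
from~\eqref{eq_known}.
\end{proof}

\begin{remark}
The group $C$ is the degree two term of the bar complex of the semigroup $\R_{>0}$,
the relations \eqref{eq_cocycle} are the boundaries, and $\kappa(U)$ is a cycle. In
these terms Proposition~\ref{prop_count} is dual to the familiar way of realizing
cycles and boundaries by gluing simplices along cancelling faces.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{prop_count} applies to weights in any commutative
semigroup $H$. Since $\kappa(U_{a,a})=0$, the foam $U_{a,a}$ always bounds. The
relation $a\wedge a=0$ should therefore be added to the presentation given for general
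$H$ in~\cite[Remark 2.9]{IK}. For $H=\R_{>0}$ it follows from the other relations.
\end{remark}

\section{Interval exchanges and the first K-group}\label{sec_iet}

This section proves the two known isomorphisms \eqref{eq_known}. For $\ell>0$ let
$G_\ell$ be the group of interval exchanges of $[0,\ell)$, so that $G_1=\Aut$.
Formula \eqref{eq_saf} defines $\SAF$ on each $G_\ell$.

\subsection{Abelianization}\label{subsec_ab}

Like the proofs of Vorobets~\cite{Vo} and Cornulier--Lacourte~\cite{CL}, the argument
below works with exchanges of two adjacent intervals.

\begin{prop}[Sah, Arnoux--Fathi]\label{prop_saf}
For each $\ell>0$, the invariant $\SAF$ induces an isomorphism
$\rmH_1(G_\ell,\Z)\lra\Lam$.
\end{prop}

\begin{proof}
The sum $\sum_i\lambda_i\wedge t_i$ does not change when an interval is subdivided,
and on a fine enough partition the translations of two composed maps add. So $\SAF$
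is a well-defined homomorphism.

Let $R_x(a,b)\in G_\ell$ exchange $[x,x+a)$ with $[x+a,x+a+b)$ and fix all other
points. These elements generate $G_\ell$, since adjacent transpositions generate
$S_r$. The rotation $y\mapsto y+x \bmod \ell$ conjugates $R_0(a,b)$ to $R_x(a,b)$. The
class $\beta(a,b)\in\rmH_1(G_\ell,\Z)$ of $R_x(a,b)$, defined for $a+b\le\ell$, is
therefore independent of $x$. The identities
\[
R_0(b,a)=R_0(a,b)^{-1},\qquad R_0(a+a',b)=R_0(a,b)\circ R_a(a',b)
\]
show that $\beta$ is antisymmetric and biadditive wherever it is defined. Extend it to
all $a,b>0$ by
\[
\beta(a,b):=n^2\beta(a/n,b/n),\qquad n\in\Z,\ \ n\ge(a+b)/\ell .
\]
The values for $n$ and $m$ both equal the value for $nm$, so the choice of $n$ does
not matter. Using a common $n$, we see that the extension is antisymmetric and
biadditive. By $(*)$ it induces a homomorphism $\beta:\Lam\lra\rmH_1(G_\ell,\Z)$,
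which is onto because the $R_x(a,b)$ generate. By \eqref{eq_saf},
$\frac12\SAF\circ\beta$ takes $a\wedge b$ to $n^2(a/n)\wedge(b/n)=a\wedge b$. Hence
$\beta$ and $\frac12\SAF$ are mutually inverse.
\end{proof}

\subsection{The assembler of intervals}\label{subsec_K}

The objects of $\mcC_Z$ are the half-open intervals $[a,b)\subset\R$, including the
empty one. Its morphisms are embeddings by translations, and its finite disjoint
covers are partitions into subintervals. Let $\mcW$ be the associated category of
covers. An object of $\mcW$ is a finite disjoint union of nonempty half-open
intervals. A morphism is a bijection that translates each interval of the source into
one interval of the target. We use two general facts.
\begin{enumerate}
\item The spectrum $K(\mcC_Z)$ is that of a special $\Gamma$-space whose underlying
space is $B\mcW$, with addition given by disjoint union~\cite[Section 2.2]{Za1}. By
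the group completion theorem~\cite[Section 4]{Se}, \cite{MS}, the homology of
$\Omega^\infty K(\mcC_Z)$ is the localization of $\rmH_*(B\mcW,\Z)$ at the monoid
$\pi_0B\mcW$.
\item A functor $\iota$ induces a homotopy equivalence of classifying spaces if all
comma categories $\iota/X$ are contractible. A nonempty preorder in which any two
elements have a lower bound is contractible. See~\cite[Section 1]{Qu}.
\end{enumerate}
The following argument specializes the description of the K-theory of an assembler by
group completion, due to Kupers, Lemann, Malkiewich, Miller and Sroka~\cite{KLMMS}.

\begin{prop}[Zakharevich]\label{prop_K}
There is an isomorphism $\rmH_1(\Aut,\Z)\cong K_1(\mcC_Z)$.
\end{prop}

\begin{proof}
Let $\mcG$ be the groupoid with the same objects as $\mcW$ whose morphisms are the
bijections that are translations on finitely many half-open pieces. The inclusion
$\iota:\mcW\lra\mcG$ preserves disjoint unions. An object of $\iota/X$ is a morphism
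$f:X_1\to X$ of $\mcG$. The only possible arrow from $f$ to $g:X_2\to X$ is $g^{-1}f$,
so $\iota/X$ is a nonempty preorder. Cut $X_1$ into pieces, each of which is
translated by $g^{-1}f$ into one interval of $X_2$. This gives a lower bound for $f$
and $g$. By (2), $B\mcW\simeq B\mcG$.

Objects of $\mcG$ are classified by their total length $\ell\ge0$, so
$B\mcG\simeq\bigsqcup_{\ell\ge0}BG_\ell$, with $G_0$ trivial. Adding an interval of
length $m$ induces the map $G_\ell\to G_{\ell+m}$ that extends by the identity. The
fundamental group of a loop space is abelian, so (1) gives
\[
K_1(\mcC_Z)\ \cong\ \rmH_1(\Omega^\infty_0K(\mcC_Z),\Z)\ \cong\
\varinjlim_{\ell}\,\rmH_1(G_\ell,\Z),
\]
where $\Omega_0^\infty$ denotes the component of the base point. Extension by the
identity preserves $\SAF$. By Proposition~\ref{prop_saf}, all maps in this direct
system with $\ell>0$ are isomorphisms, and the limit is $\rmH_1(G_1,\Z)$.
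\end{proof}

\end{document}
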